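\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\inter}{int}
\title{SCHERK SURFACES IN SEMIDIRECT PRODUCTS\\ FROM ONE AREA COMPARISON}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Menezes' theorems that every metric semidirect product $\R^2\rtimes_A\R$ with $A$ antidiagonal contains doubly and singly periodic Scherk minimal surfaces. All the a priori estimates come from comparing a least area disk with two faces of a prism. No auxiliary minimal surface has to be constructed.
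\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the construction of the periodic Scherk surfaces of the metric Lie groups
\[
X=\R^2\rtimes_A\R,\qquad A=\begin{pmatrix}0&b\\ c&0\end{pmatrix},\qquad b,c\in\R.
\]
This family includes the Heisenberg space and a one-parameter family of metrics on $\mathrm{Sol}_3$.

These surfaces are due to Menezes \cite{Me}. Following the method used in product spaces by Rosenberg \cite{Ro} and by Mazet, Rodr\'iguez and Rosenberg \cite{MRR}, she solves Plateau problems for growing polygons, passes to a limit and reflects. The difficulty is to keep the limit from degenerating. For this she uses a Rad\'o type theorem (see \cite{MMP}) and proves that the Plateau solutions are unique, which in the singly periodic case takes two more families of contours and a flux argument. She then obtains annular barriers from the Douglas criterion, builds further barriers for boundary gradient estimates, and applies curvature estimates for stable surfaces.

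Using Killing graphs and height estimates, Ramos \cite{Ra} extended the construction of the doubly periodic fundamental piece to all semidirect products. Del Prete, Manzano and Nelli \cite{DMN} developed a general Jenkins--Serrin theory for Killing graphs, in which Meeks--Yau disks replace the annuli as barriers, and Del Prete \cite{D} treated unbounded domains. Cartier \cite{Ca} constructed saddle towers in the Heisenberg space.

We keep the polygons and the symmetries of \cite{Me}, but use no result from the papers above. Each polygon bounds two faces of a prism, a floor and a wall, so a least area disk spanning it has at most their total area. Horizontal slicing shows that the upper part of the disk has at least the area of the upper part of the wall. Subtracting gives an area bound for the lower part, and in the doubly periodic case no other estimate is needed. In the singly periodic case we also subtract the far part of the floor, and the resulting inequality prevents the disks from splitting into two quarter planes. We reflect \emph{before} passing to the limit. The edges then lie in the interior, and the standard compactness theorem for bounded area and genus applies with no boundary estimate. This use of compactness is familiar from other constructions, such as \cite{HTW}.

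For all $b,c$ we obtain both surfaces of \cite{Me}, with no smallness condition on the polygons (Theorems \ref{doubly} and \ref{singly}). They are complete and properly embedded. The first is invariant under a group $\Z^2$ of translations, the second under a group $\Z$ of translations, and both quotients are spheres with four punctures.

\section{Preliminary results}

The space $X$ is $\R^3$ with the canonical left invariant metric
\[
ds^2=|e^{-zA}(dx,dy)|^2+dz^2 .
\]
Lines, planes and convexity refer to the coordinates $(x,y,z)$. The plane $\{z=t\}$ carries the constant norm $|v|_t=|e^{-tA}v|$.

Horizontal translations are isometries, and so is $\rho_z(x,y,z)=(-x,-y,z)$. For $J=\mathrm{diag}(1,-1)$ we have $JAJ=-A$, hence $|Jv|_{-t}=|v|_t$. So $\rho_x(x,y,z)=(x,-y,-z)$ and $\rho_y=\rho_x\rho_z$ are isometries too. We call these three maps, and their conjugates by horizontal translations, \emph{half-turns}.

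Vertical planes are minimal, since at each of their points a half-turn preserves the plane and reverses its normal. Horizontal planes are minimal, since $\det e^{-zA}=1$ makes their area form $dx\wedge dy$ independent of $z$. This gives the only \emph{maximum principle} we need: if $z$, or a linear function of $(x,y)$, has an interior local extremum on a connected minimal surface, then it is constant on that surface.

Let $\Pi(x,y,z)=(x,y)$. The forms $dx\wedge dy$ and $dz$ have norm one. By the area and coarea formulas, every surface $S\subset X$ therefore satisfies
\begin{equation}\label{lower}
\area S\ge\area\Pi(S),\qquad \area S\ge\int_\R\length(S\cap\{z=t\})\,dt,
\end{equation}
where $\area\Pi(S)$ is the Euclidean area.

Apart from classical regularity theory, we quote two general theorems.

\begin{theorem}[Meeks and Yau \cite{MY}]\label{plateau}
Let $C$ be a compact domain in a Riemannian three-manifold, homeomorphic to a ball and bounded by finitely many smooth minimal faces that meet at interior angles less than $\pi$. Every piecewise smooth Jordan curve in $\partial C$ bounds a disk of least area among the disks in $C$. This disk is parametrized homeomorphically by a map $f$ of the closed unit disk which is a conformal harmonic embedding of finite energy in the interior.
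\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{W}}, after \cite{CS,An}]\label{compact}
Let $M_n$ be properly embedded minimal surfaces in an open subset $U$ of a Riemannian three-manifold, with area and genus uniformly bounded on compact sets. Then a subsequence converges to a smooth properly embedded minimal surface in $U$. On each component of the limit, the convergence is either smooth with multiplicity one, or smooth with some multiplicity greater than one away from a discrete set.
\end{theorem}

By a diagonal argument, Theorem \ref{compact} also holds when $M_n$ is properly embedded in $U_n$, for open sets $U_n$ increasing to $U$.

\subsection*{The disks and their area}

We treat the two constructions together. Fix $a,a'>0$ and let $E\subset\R^2$ be one of the following sets, with two marked vertices $p,q$:
\begin{itemize}
\item[(D)] the triangle with vertices $(0,0)$, $p=(a,0)$ and $q=(0,a')$;
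\item[(S)] the half-strip $[0,\infty)\times[0,a]$, with $p=(0,0)$ and $q=(0,a)$.
\end{itemize}
The prism $K=E\times[0,\infty)$ has a \emph{floor} $E\times\{0\}$ and a \emph{wall} $[p,q]\times[0,\infty)$. Let $\Gamma$ be the boundary of the union of these two faces. It consists of the vertical rays over $p$ and $q$ and the two sides of the floor other than $[p,q]$.

Put $U_n=\{|z|<n\}$ in case (D) and $U_n=\{|x|<n,\ |z|<n\}$ in case (S). Then $K_n=K\cap\overline{U_n}$ is a compact convex prism $E_n\times[0,n]$ with minimal faces. Let $P_n$ be the polygon bounding the union of its floor and its wall, so that $P_n\cap U_n=\Gamma\cap U_n$. Theorem \ref{plateau} gives an embedded least area disk $\Sigma_n\subset K_n$ with boundary $P_n$. Since $P_n$ is not planar, $\Sigma_n\setminus P_n\subset\inter K_n$ by the maximum principle.

For almost every $t\in(0,n)$ the plane $\{z=t\}$ is transverse to $\Sigma_n$. The intersection contains no closed curve, because the subdisk bounded by such a curve would be horizontal. So it is a single arc $\gamma_{n,t}$ from $(p,t)$ to $(q,t)$, of length at least $|p-q|_t$. Let
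\[
W(s)=\int_0^s|p-q|_t\,dt
\]
be the area of the wall below height $s$. Comparison with the floor and the wall gives $\area\Sigma_n\le\area E_n+W(n)$, while \eqref{lower} gives $\area(\Sigma_n\cap\{z>s\})\ge W(n)-W(s)$. Subtracting, we get our basic estimate:
\begin{equation}\label{basic}
\area(\Sigma_n\cap\{z\le s\})\le\area E_n+W(s),\qquad 0<s<n.
\end{equation}

\subsection*{Reflection and passage to the limit}

Let $G$ be the group generated by the half-turns about the four edges of $\Gamma$. It preserves $U_n$, and $G=T\rtimes\{1,\rho_x,\rho_y,\rho_z\}$, where $T$ is the group of horizontal translations by $2a\Z\times2a'\Z$ in case (D) and by $\{0\}\times2a\Z$ in case (S).

Thus the \emph{cells} $gK$, $g\in G$, are the $T$-translates of four copies of $K$, one in each of the four octants where $xyz\ge0$. They form a locally finite checkerboard pattern, with disjoint interiors. Near a point of an open edge of $\Gamma$ there are just two cells, $K$ and $\rho K$, where $\rho$ is the half-turn about that edge, and they meet only along the edge. Near a vertex of $\Gamma$ there are just four cells, permuted transitively by the half-turns in $G$ fixing the vertex. The set $\mathcal L=G\Gamma$ is a union of complete lines, and $\mathcal L\cap K=\Gamma$.

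The next statement is the classical Schwarz reflection principle (compare \cite{L}). We include the argument in order to cover the vertices.

\begin{proposition}\label{reflect}
$M_n=U_n\cap G\Sigma_n$ is a smooth properly embedded minimal surface in $U_n$.
\end{proposition}

\begin{proof}
The interiors of the disks $g\Sigma_n$ lie in the interiors of different cells, so only the points of $\Gamma$ need attention. Near a point of an open edge, take the conformal parametrization $f$ of $\Sigma_n$ to be defined on a half disk. It is smooth up to the diameter \cite{HH}. By conformality the extension $f(\bar\zeta)=\rho f(\zeta)$ is $C^1$, hence harmonic. Near a vertex, take $f$ to be defined on a quarter disk. The two half-turns commute, so they extend $f$ to a harmonic map of a punctured disk. This map has finite energy and is therefore smooth at the center \cite[Theorem 3.6]{SU}.

In both cases $f(\zeta)=f(0)+\mathrm{Re}(v\zeta^k)+o(|\zeta|^k)$ for some $k\ge1$, with $\mathrm{Re}\,v$ and $\mathrm{Im}\,v$ linearly independent \cite{HW}. The half disk or quarter disk is mapped into $K$. So if $k\ge2$, the tangent cone of $K$ would contain a plane at an edge point, or a line at a vertex, which it does not. Hence $k=1$ and $f$ is an embedding near $0$.
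\end{proof}

\begin{proposition}\label{limit}
Suppose that
\begin{enumerate}
\item[(i)] the areas of the $\Sigma_n$ are uniformly bounded on compact sets;
\item[(ii)] for large $n$, the two vertical edges of $\Gamma$ are joined by an arc in $\Sigma_n$ that lies in a compact set independent of $n$.
\end{enumerate}
Then $\Gamma$ is the boundary of a simply connected surface $\Sigma$, with $\Sigma\setminus\Gamma\subset\inter K$, such that $M=G\Sigma$ is a connected, smooth, properly embedded minimal surface in $X$. In particular $M$ is complete.
\end{proposition}

\begin{proof}
A compact set meets finitely many cells. The part of $M_n$ in these cells consists of as many disks, glued along edges in a pattern independent of $n$. So the genus of $M_n$ is locally uniformly bounded, and by (i) so is its area. By Theorem \ref{compact}, a subsequence converges to a $G$-invariant surface $M_\infty$ with $\mathcal L\subset M_\infty\subset GK$. Taking a Hausdorff limit of the arcs in (ii), we see that $\Gamma$ lies in a connected subset of $M_\infty\cap K$. Let $M$ be the component of $M_\infty$ containing $\Gamma$. Each generator of $G$ fixes a point of $\Gamma$ and so preserves $M$. Hence $M=G\Sigma$, where $\Sigma=M\cap K$.

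\emph{The multiplicity of $M$ is one.} Take a point of an open edge of $\Gamma$ near which the convergence is smooth, and a small $\rho$-invariant disk $\Delta\subset M$ around it that meets $\Gamma$ in a segment $I$. In a thin tubular neighborhood of $\Delta$, the surface $M_n$ consists of disjoint graphs converging to $\Delta$. One of them contains $I$. Any other would be a connected subset of $(K\cup\rho K)\setminus I$, so it would lie in one of the two cells, and then so would the limit $\Delta$. This gives $\Delta=\rho\Delta\subset K\cap\rho K$, which is absurd. By Theorem \ref{compact}, the convergence to $M$ is smooth with multiplicity one everywhere.

\emph{$\Sigma$ is a connected surface with boundary $\Gamma$.} A small disk in $M\setminus\mathcal L$ is a limit of disks in $M_n\setminus\mathcal L$, so it lies in a single cell. If it touched the boundary of that cell, the maximum principle would force $M$ into a plane, but $\Gamma$ is not planar. So $M\setminus\mathcal L$ lies in the interiors of the cells. Near a point of $\Gamma$, the lines of $\mathcal L$ cut $M$ into two halves or four quarters, and by symmetry each adjacent cell contains exactly one of them. Thus $\Sigma$ is a surface with boundary $\Gamma$. One component of $\Sigma$ contains all of $\Gamma$. Any other would be open and closed in $M$, so there is no other.

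\emph{$\Sigma$ is simply connected.} A simple closed curve $\beta\subset\Sigma\setminus\Gamma$ lies in the interior of a compact convex prism $C\subset\inter K$ with horizontal and vertical faces. For large $n$ it lifts to a nearby simple closed curve in $\Sigma_n$. This curve bounds a disk $\Delta_n\subset\Sigma_n$, and $\Delta_n\subset C$ by the maximum principle. For large $n$, the set $M_n\cap C$ lies in any given neighborhood of $M_\infty\cap C$, so the connected set $\Delta_n$ lies in any given neighborhood of $M\cap C$. Its nearest point projection to $M$ then contracts $\beta$ in $\Sigma$.
\end{proof}

Being simply connected, $\Sigma$ is homeomorphic to a closed disk with one boundary point removed for each component of $\Gamma$. Restoring these points, which we call \emph{ideal vertices}, turns $\Sigma$ into a quadrilateral whose sides are the four edges of $\Gamma$.

\begin{remark}
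Although we shall not need it, Rad\'o's classical argument shows that $\Sigma\setminus\Gamma$ is a vertical graph over an open subset of $E$, like the pieces in \cite{Me}. Let $\lambda\ne0$ be a linear function of $(x,y)$ and let $\mu\in\R$. The sets $\{\lambda>\mu\}$ and $\{\lambda<\mu\}$ have connected intersection with $P_n$, and hence with $\Sigma_n$ by the maximum principle. Around an interior critical point of $\lambda|_{\Sigma_n}$ with value $\mu$ they would alternate in at least four sectors, contradicting the Jordan curve theorem. So $\Pi:\Sigma_n\setminus P_n\to\inter E_n$ is a proper local diffeomorphism, hence a diffeomorphism. A critical point of $\lambda$ on $\Sigma\setminus\Gamma$ would be an isolated saddle of nonzero index, and would persist on $\Sigma_n$. Therefore $\Pi$ is a local diffeomorphism on $\Sigma\setminus\Gamma$. Being also a smooth limit of injective maps, it is injective.
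\end{remark}

\section{Doubly periodic Scherk surfaces}

In this section $E$ is the triangle (D). Here $E_n=E$, so \eqref{basic} reads
\[
\area(\Sigma_n\cap\{z\le s\})\le\tfrac12aa'+W(s).
\]
This is condition (i) of Proposition \ref{limit}. Condition (ii) holds because the two horizontal edges of $\Gamma$ join the vertical ones. We obtain the surface $M=G\Sigma$, and it remains to identify its quotient.

The translations by $(2a,2a',0)$ and $(2a,-2a',0)$ generate a normal subgroup $\Lambda$ of index $8$ in $G$, which acts freely on $X$. So $M/\Lambda$, with the ideal vertices added, is a closed connected surface made of $8$ quadrilaterals. Each has three finite vertices and one ideal vertex. Four corners meet at each finite vertex. The half-turns about the two vertical edges of $\Gamma$ differ by the translation $(2a,-2a',0)\in\Lambda$. Hence these two edges are glued to the same neighboring quadrilateral, and two corners meet at each ideal vertex. There are thus $6$ finite vertices, $4$ ideal vertices and $16$ edges, and the Euler characteristic is $10-16+8=2$. We have proved the following.

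\begin{theorem}\label{doubly}
For all $b,c\in\R$ and $a,a'>0$, the space $X$ contains a complete, connected, properly embedded minimal surface $M$ obtained by half-turns from a disk spanning the contour $\Gamma$ of case {\rm(D)}. It is invariant under the commuting translations by $(2a,2a',0)$ and $(2a,-2a',0)$, and its quotient by the group they generate is a sphere with four punctures.
\end{theorem}

For $a=a'$, the contour $\Gamma$ is the one used in \cite[Section 3]{Me}.

\section{Singly periodic Scherk surfaces}

In this section $E$ is the half-strip (S). Now $E_n=[0,n]\times[0,a]$ has area $na$, so \eqref{basic} is not yet a uniform bound. We must also rule out that $\Sigma_n$ converges to the two faces $\{y=0\}$ and $\{y=a\}$ of $K$. One more subtraction settles both points.

The first component of $e^{-tA}(1,0)$ is $\cosh(t\sqrt{bc})$ if $bc\ge0$, and $\cos(t\sqrt{-bc})$ if $bc<0$. Hence $\int_0^\infty|(1,0)|_t\,dt=\infty$, and we can define $h,L>0$ by
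\[
\int_0^h|(1,0)|_t\,dt=a,\qquad L=\frac{3W(h)}{a}.
\]

\begin{claim}\label{strip}
For $n>h$ we have $\Sigma_n\cap\{z\ge h\}\subset\{x\le L\}$. Moreover, for $L\le r\le n$ and $h\le s<n$,
\begin{equation}\label{box}
\area(\Sigma_n\cap\{x\le r,\ z\le s\})\le ra+W(s).
\end{equation}
\end{claim}

\begin{proof}
Let $L_n\in(0,n]$ be the maximum of $x$ on $\Sigma_n\cap\{z\ge h\}$. Since $\Pi(P_n)$ winds once around $E_n$, we have $\Pi(\Sigma_n)=E_n$. So for $L_n\le r\le n$, the set $\Sigma_n\cap\{x>r\}$ has area at least $(n-r)a$ by \eqref{lower}, and it lies below height $h$. Subtracting its area from \eqref{basic} gives \eqref{box} for all $r\in[L_n,n]$. It remains to prove that $L_n\le L$.

For almost every $t\in(0,h)$, the disk $\Sigma_n\cap\{z\ge t\}$ is bounded by $\gamma_{n,t}$ and an arc in $\{x=0\}$. By the maximum principle, $\gamma_{n,t}$ reaches the plane $\{x=L_n\}$. As it starts and ends in $\{x=0\}$, it crosses the slab $\{0\le x\le L_n\}$ at least twice. The endpoints of a crossing differ by a vector $(L_n,\eta)$ with $|\eta|\le a$, so each crossing has length at least
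\[
L_n|(1,0)|_t-|(0,a)|_t .
\]
Integrate over $t\in(0,h)$ and use \eqref{lower}. Together with \eqref{box} for $r=L_n$ and $s=h$, this gives
\[
2L_na-2W(h)\le\area(\Sigma_n\cap\{x\le L_n,\ z\le h\})\le L_na+W(h).
\]
Hence $L_n\le3W(h)/a=L$.
\end{proof}

Inequality \eqref{box} is condition (i) of Proposition \ref{limit}. For condition (ii), take any of the arcs $\gamma_{n,t}$ with $h<t<h+1$. By Claim \ref{strip} it lies in $[0,L]\times[0,a]\times[h,h+1]$. We obtain the surface $M=G\Sigma$, and $\Sigma\subset\{x\le L\}\cup\{z\le h\}$.

Outside a compact box, $\Sigma$ is thus the disjoint union of its parts in $\{x>L\}$ and in $\{z>h\}$. So one of its two ideal vertices joins the horizontal edges of $\Gamma$, and the other joins the vertical edges. For each of these pairs, the two half-turns differ by the translation $(0,2a,0)$, which generates the subgroup $T$ of index $4$ in $G$. Therefore $M/T$, with the ideal vertices added, is a closed connected surface made of $4$ quadrilaterals, with four corners at each finite vertex and two at each ideal vertex. It has $2$ finite vertices, $4$ ideal vertices and $8$ edges, so its Euler characteristic is $6-8+4=2$. This proves our second theorem, whose contour is the one used in \cite[Section 4]{Me}.

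\begin{theorem}\label{singly}
For all $b,c\in\R$ and $a>0$, the space $X$ contains a complete, connected, properly embedded minimal surface $M$ obtained by half-turns from a disk spanning the contour $\Gamma$ of case {\rm(S)}. It lies in the union of the two slabs $\{|x|\le L\}$ and $\{|z|\le h\}$. It is invariant under the translation by $(0,2a,0)$, and its quotient by this translation is a sphere with four punctures.
\end{theorem}

\end{document}
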